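\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Round}{\textsc{Round}}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{Minimum Cuts in Electric Vehicle and Temporal Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A charging network can support long-distance logistics only if it keeps working when some roads and stations fail. What is the cheapest set of failures that leaves an electric vehicle (EV) with no feasible route? Under a range limit the maximum flow does not answer this question, since it can be smaller than the minimum cut by a polynomial factor. We show that, for every fixed $\varepsilon>0$, the minimum EV cut can be approximated within a factor $m^\varepsilon$, where $m$ is the number of closable roads and stations. The running time is quasi-polynomial in the size of the network and the number of battery levels. The range limit is respected exactly, and the model allows any number of stations, energy recuperation, and any monotone consumption rule. The same theorem gives an $n^\varepsilon$-approximation in quasi-polynomial time for the minimum separator of an $n$-vertex temporal graph. It also applies to deleting arcs so that no negative cycle remains.
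\end{abstract}

\section{Introduction}

An electric vehicle (EV) can use a route only if its battery lasts from each charging stop to the next. A road network may therefore be well connected and still depend on a few roads and stations. Pulyassary, Kollias, Schild, Shmoys and Wu \cite{PKSSW} asked how much EV traffic a charging network can carry, and gave algorithms for the maximum and minimum-cost EV flow. In classical flow theory, computing the capacity of a network also identifies its bottleneck, a minimum cut. For EVs this link breaks, and the other half of the question remains: which roads and stations does the network depend on, and can they be found efficiently?

We study this question in a directed network whose edges transform the battery level of a vehicle. We assume only that a vehicle entering an edge with more charge never leaves it with less than it otherwise would. This covers consumption, recuperation, the battery cap, and charging. The \emph{minimum EV cut} problem asks for a cheapest set of roads and stations whose closure leaves no feasible route between a given origin and destination. If the level is read as the time remaining, it includes the minimum separator problem for temporal graphs, studied since the work of Kempe, Kleinberg and Kumar \cite{KKK}. We know of no earlier polynomial or quasi-polynomial algorithm for either problem whose ratio is below a fixed power of the input size.

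We show that no fixed power is a barrier. Let $m$ be the number of closable edges, and let $N$ be the number of pairs (node, battery level) plus the number of edges. For every fixed $\varepsilon>0$ we obtain
\begin{enumerate}[(i),nosep]
\item an $m^\varepsilon$-approximation in time $2^{(\log N)^{O(1/\varepsilon)}}$, and
\item a $(\log N)^{O(1/\varepsilon)}$-approximation in time $2^{m^\varepsilon(\log N)^{O(1)}}$.
\end{enumerate}
Both follow from one trade-off (Theorem~\ref{thm:main}), and both return a true cut for the given battery size. The algorithm rounds a Sherali--Adams relaxation \cite{SA} on the battery states. It first conditions the relaxation until every small ball of undecided states contains arcs of only a few roads. It then solves each ball recursively and takes a union of the answers. The states at which a vehicle can enter a road are totally ordered, and for this reason only $O(\log N)$ balls affect the road in expectation, however many battery levels there are. We do not obtain polynomial running time, and a gap remains between our ratio and the known hardness.

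Our results add to the work on routing with a battery \cite{KMM,MSS,DKTZ,PKSSW}, which concerns paths and flows. The closest work on cuts treats networks without stations, where the problem becomes length-bounded cut. For unit lengths, Baier et al.\ \cite{Baier} gave ratios $O(\sqrt n)$ for node cuts and $O(n^{2/3})$ for edge cuts, and showed that the flow relaxation has gaps of the same order. Chlamt\'a\v{c} and Kolman \cite{CK20} improved the constant in the ratio $O(L)$, where $L$ is the length bound. Lee \cite{Lee} showed that every constant ratio is Unique Games hard, and this hardness carries over to our problem. Stations add a further difficulty: distance labels can be averaged, whereas a station is either out of reach or restores the whole battery. For temporal separators, Zschoche et al.\ \cite{ZFMN} studied exact algorithms, and Harutyunyan, Koupayi and Pankratov \cite{HKP} gave a ratio equal to the number of time steps. B\'erczi et al.\ \cite{BGMM} studied the parameterized complexity of removing negative cycles.

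Several of our tools are borrowed. Conditioning with a variance or entropy potential comes from \cite{BRS,RT}. The random shifts are those of Miller, Peng and Xu \cite{MPX}. Trading enumeration against the size of recursive pieces follows the outline of the Unique Games algorithm of Arora, Barak and Steurer \cite{ABS}. The new step is the way recursive solutions are combined without breaking any constraint that cannot be paid for (Lemma~\ref{lem:glue}).

\section{The Charging Network and Its Cuts}\label{sec:model}

Let $G=(V,E)$ be a directed graph, possibly with loops and parallel edges, with an origin $s$ and a destination $t\ne s$. Battery levels are the integers $0,\dots,L$. Each edge $e$ has a nondecreasing \emph{transfer function}
\[
\varphi_e:\{0,\dots,L\}\to\{-\infty\}\cup\{0,\dots,L\}.
\]
A vehicle that enters $e$ at level $b$ leaves it at level $\varphi_e(b)$, and $-\infty$ means that it cannot cross. A \emph{feasible route} is an $s$-$t$ walk $e_1,\dots,e_r$ for which the levels $b_0=L$ and $b_i=\varphi_{e_i}(b_{i-1})$ are all finite. A route may revisit a node, for instance after a detour to a station.

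In the network of \cite{PKSSW}, a road with integer consumption $d_e$ has
\begin{equation}\label{eq:road}
\varphi_e(b)=\begin{cases}\min\{L,\,b-d_e\},& b\ge d_e,\\ -\infty,&\text{otherwise.}\end{cases}
\end{equation}
Negative values of $d_e$ model recuperation. A station is a loop with $\varphi_e\equiv L$. Charging speeds and prices do not affect feasibility, so they play no role here.

A set $F\subseteq E$ of $m\ge1$ edges is \emph{closable}, with rational costs $c_e\ge0$. The other edges are \emph{permanent}. An \emph{EV cut} is a set $X\subseteq F$ that contains an edge of every feasible route. We assume that $F$ is an EV cut, which is easy to test. The \emph{minimum EV cut problem} is to compute
\begin{equation}\tag{$\mathrm{P_{cut}}$}
\OPT=\min\Big\{\sum_{e\in X}c_e : X\text{ is an EV cut}\Big\}.
\end{equation}
We write $N=(L+1)|V|+|E|$, and logarithms are to base $2$. Running times omit a polynomial factor in the bit length of the costs.

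If each $c_e$ is the capacity of $e$, then the value of any EV flow is at most $\OPT$. The following example, of the kind used in \cite{Baier}, shows how weak this bound can be.

\begin{example}
Join $s$ to $t$ by $2L$ stages in series. Each stage has a closable road with consumption $0$ and capacity $1$. In parallel with it is a permanent road with consumption $1$ and unlimited capacity. A feasible route uses at least $L$ of the $2L$ closable roads, so the maximum EV flow is at most $2$. An EV cut must close at least $L+1$ roads.
\end{example}

\section{A Relaxation on Battery States}\label{sec:lp}

Like the charge-augmented network of \cite{PKSSW}, our relaxation works on the set of \emph{states} $Y=V\times\{0,\dots,L\}$. An edge $e=(u,v)$ has an \emph{arc} from $(u,b)$ to $(v,\varphi_e(b))$ for each $b$ with $\varphi_e(b)$ finite. We write $y\preceq y'$ if $y'$ can be reached from $y$ in zero or more steps, each of which is an arc of a permanent edge or has the form $(v,b)\to(v,b-1)$. The one structural fact that the rounding uses is
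\begin{equation}\label{eq:chain}
\text{the tails of any two arcs of the same edge are comparable under }\preceq.
\end{equation}

A \emph{region} is a set $R\subseteq Y$. An arc is \emph{inside} $R$ if both of its ends are in $R$, and $\vol(R)$ is the number of closable edges that have an arc inside $R$. A set $S\subseteq R$ is \emph{closed in $R$} if $y\in S$, $y'\in R$ and $y\preceq y'$ imply $y'\in S$. It \emph{violates} $e\in F$ \emph{in $R$} if some arc of $e$ goes from $S$ to $R\setminus S$.

\begin{lemma}\label{lem:cert}
A set $X\subseteq F$ is an EV cut if and only if some set $S$ that is closed in $Y$ contains $(s,L)$, omits $(t,0)$, and violates only edges of $X$.
\end{lemma}

We introduce a binary variable $U_y$ for each $y\in R$ and a binary variable $W_e$ for each $e\in F$, subject to
\begin{subequations}\label{eq:constraints}
\begin{align}
U_y&\le U_{y'} &&\text{for all } y,y'\in R \text{ with } y\preceq y',\\
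U_y&\le U_{y'}+W_e &&\text{for each } e\in F \text{ and each arc }(y,y')\text{ of $e$ inside }R.
\end{align}
\end{subequations}
A \emph{local distribution of degree $k$ on $R$} specifies a joint distribution for every set of at most $k$ variables. These distributions must agree on common variables. Each must satisfy, with probability one, all constraints \eqref{eq:constraints} whose variables it contains. Probabilities and expectations involving at most $k$ variables are then well defined. For $k\ge3$ we put
\[
\alpha(y)=\Pr[U_y=1],\qquad x_e=\Pr[W_e=1],\qquad \Delta(y,z)=\Pr[U_y\ne U_z].
\]
Our relaxation is the following linear program of size $N^{O(k)}$, whose value is at most $\OPT$ by Lemma~\ref{lem:cert}:
\begin{equation}\tag{$\mathrm{LP}_k$}\label{lp}
\begin{split}
\min\ \sum_{e\in F}c_ex_e\quad&\text{over local distributions of degree $k$ on $Y$}\\
&\text{with }\alpha(s,L)=1\text{ and }\alpha(t,0)=0.
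\end{split}
\end{equation}

Thresholding $\alpha$ at a random value violates each arc of $e$ with probability at most $x_e$. However, different arcs of $e$ may be violated at different thresholds, so the edge can cost up to $L+1$ times too much. We instead approximate $\alpha$ near a state $z$ by the \emph{score}
\begin{equation}\label{eq:score}
\sigma_z(y):=\E\big[U_z(2U_y-1)\big]=\alpha(y)-\Delta(y,z).
\end{equation}
The second expression shows that the score drops below $\alpha$ away from $z$. The first shows that it is still monotone.

\begin{lemma}\label{lem:score}
Let $y,y',z\in R$.
\begin{enumerate}[(a),nosep]
\item If $y\preceq y'$, then $0\le\sigma_z(y')-\sigma_z(y)\le2(\alpha(y')-\alpha(y))$.
\item If $(y,y')$ is an arc of $e\in F$, then $\alpha(y')\ge\alpha(y)-x_e$ and $\sigma_z(y')\ge\sigma_z(y)-2x_e$.
\end{enumerate}
\end{lemma}

We use two operations, each of which lowers the degree by one. The first is \emph{conditioning} on a value of $U_z$ that has positive probability. If the value is drawn from the marginal of $U_z$, every probability is preserved in expectation. The second operation makes a threshold of the score sharp.

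\begin{lemma}\label{lem:amp}
Take a local distribution of degree $k+1$ on $R$, a state $z\in R$, a number $\theta$, and an integer $T\ge1$. There is a local distribution of degree $k$ on $R$, with marginals $\tilde\alpha$ and $\tilde x$, such that $\tilde x_e\le Tx_e$ for all $e\in F$ and, for every $h>0$,
\[
\sigma_z(y)\ge\theta+h\ \Rightarrow\ \tilde\alpha(y)\ge1-\exp(-Th^2/2),\qquad
\sigma_z(y)\le\theta-h\ \Rightarrow\ \tilde\alpha(y)\le\exp(-Th^2/2).
\]
\end{lemma}

We call this distribution the \emph{amplification at $(z,\theta)$}.

\section{The Minimum EV Cut Problem}\label{sec:cut}

Section~\ref{subsec:round} rounds \eqref{lp} and derives the main theorem. Section~\ref{subsec:cases} gives its consequences for temporal graphs, negative cycles, and batteries that are not discrete.

\subsection{Rounding the relaxation}\label{subsec:round}

Fix an integer $M\ge2$, the factor by which the volume shrinks at each level of the recursion. Set
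\begin{gather*}
\lambda=\lceil\log N\rceil,\qquad h=\frac1{260\lambda},\qquad \delta=\frac1{16N},\qquad T=\Big\lceil\frac{2\ln(1/\delta)}{h^2}\Big\rceil,\\
q=8\lambda M,\qquad k_j=3+j(q+1),\qquad \kappa=132\lambda T=O(\log^4N).
\end{gather*}
Given a local distribution on $R$, its \emph{centers} and \emph{balls} are
\[
Z=\{z\in R:\tfrac14\le\alpha(z)\le\tfrac34\},\qquad B(z)=\{y\in R:\Delta(y,z)\le\tfrac1{20}\}.
\]
If the ball of a center has large volume, then conditioning on that center reveals information about many edges at once. This cannot happen often.

\begin{lemma}\label{lem:cond}
Let $j\ge1$ and $\vol(R)<M^j$. Take a local distribution of degree $k_j$ on $R$, with marginals $\alpha^0$ and $x^0$. One can sample a local distribution of degree $k_{j-1}+1$ on $R$, with marginals $\alpha$ and $x$, such that:
\begin{enumerate}[(a),nosep]
\item each of its centers $z$ has $\vol(B(z))<M^{j-1}$;
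\item $\alpha^0(y)\ge1-\delta$ implies $\alpha(y)\ge\frac34$, and $\alpha^0(y)\le\delta$ implies $\alpha(y)\le\frac14$;
\item $\E[x_e]\le2x^0_e$ for every $e\in F$.
\end{enumerate}
Properties (a) and (b) always hold. The expected number of conditionings is at most $2q$.
\end{lemma}

We now describe how the balls are combined. For each center $z$, draw an independent integer $\gamma_z\in\{0,\dots,\lambda\}$ with $\Pr[\gamma_z\ge i]=2^{-i}$ for $0\le i\le\lambda$. Put
\[
g_z(y)=\sigma_z(y)+8h\gamma_z,\qquad A=\{y\in R:\alpha(y)\ge\half+2h\}.
\]
The recursion will supply, for each center $z$, a set $S_z$ that is closed in $B(z)$ and satisfies
\begin{equation}\label{eq:sandwich}
g_z(y)\ge\half+h\ \Rightarrow\ y\in S_z\ \Rightarrow\ g_z(y)>\half-h\qquad\text{for all }y\in B(z).
\end{equation}
Sets from different balls need not agree where the balls overlap. The next lemma shows that their union is nevertheless a valid solution.

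\begin{lemma}\label{lem:glue}
For any such sets $S_z$, the set $S=A\cup\bigcup_{z\in Z}S_z$ has the following properties.
\begin{enumerate}[(a),nosep]
\item $S$ is closed in $R$. It contains every $y$ with $\alpha(y)\ge\frac34$ and no $y$ with $\alpha(y)\le\frac14$.
\item For each $e\in F$ with $x_e<h$ there is a set $Z_e\subseteq Z$, determined by the local distribution and the shifts $\gamma$, with $\E|Z_e|\le66\lambda$. If $S$ violates $e$ in $R$, then $S_z$ violates $e$ in $B(z)$ for some $z\in Z_e$.
\end{enumerate}
\end{lemma}

The procedure $\Round_j$ applies Lemma~\ref{lem:cond}, draws the shifts, and computes each $S_z$ by calling $\Round_{j-1}$ on an amplification restricted to $B(z)$. It is written out as Algorithm~\ref{alg:round} in Appendix~\ref{app:alg}.

\begin{proposition}\label{prop:round}
Let $j\ge0$ and $\vol(R)<M^j$. Take a local distribution of degree $k_j$ on $R$, with marginals $\alpha^0$ and $x^0$. Then $\Round_j$ returns a set $S$ closed in $R$ such that:
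\begin{enumerate}[(a),nosep]
\item $S$ contains every $y$ with $\alpha^0(y)\ge1-\delta$ and no $y$ with $\alpha^0(y)\le\delta$;
\item each $e\in F$ is violated in $R$ with probability at most $\kappa^jx^0_e$.
\end{enumerate}
\end{proposition}

Applying this to an optimal solution of \eqref{lp} gives our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every integer $M\ge2$, a randomized algorithm always returns an EV cut, runs in expected time $N^{O(M\log^2N)}$, and has expected cost at most
\[
\big(C\log^4N\big)^{1+\log m/\log M}\cdot\OPT .
\]
In particular, for every fixed $\varepsilon\in(0,1]$, it gives an $m^\varepsilon$-approximation in time $2^{(\log N)^{O(1/\varepsilon)}}$ and a $(\log N)^{O(1/\varepsilon)}$-approximation in time $2^{m^\varepsilon(\log N)^{O(1)}}$.
\end{theorem}

\subsection{Special cases and extensions}\label{subsec:cases}

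In a \emph{temporal graph}, each edge is available at one given time, and parallel edges are allowed. A temporal path uses edges at nondecreasing times, or at increasing times in the strict model. A \emph{separator} is a set of vertices, other than $s$ and $t$, that meets every temporal $s$-$t$ path. In the following statements, ratios and running times are in expectation.

\begin{corollary}\label{cor:cases}
Fix $\varepsilon\in(0,1]$.
\begin{enumerate}[(a),nosep]
\item A minimum-cost separator in an $n$-vertex temporal graph can be approximated within $n^\varepsilon$ in quasi-polynomial time. This holds for directed and undirected graphs, in both models.
\item Consider a directed graph with $n$ vertices, $m$ arcs, and integer weights in $[-w,w]$, where $w\ge1$. A minimum-cost set of arcs meeting all negative cycles can be approximated within $m^\varepsilon$ in time quasi-polynomial in $n$, $m$ and $w$.
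\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} depends on the number of battery levels. In the network of \cite{PKSSW}, consumption is nonnegative but need not be discrete. A small change in the battery size removes this dependence.

\begin{corollary}\label{cor:real}
Suppose that the network consists of stations and of roads with nonnegative rational consumption. Fix $\varepsilon\in(0,1]$ and let $\eta\in(0,1)$. One can find a set of cost at most $m^\varepsilon\,\OPT$ that is an EV cut for battery size $(1-\eta)L$. The running time is quasi-polynomial in $|V|$, $|E|$ and $1/\eta$, apart from the time to read and round the input.
\end{corollary}

With $K$ origin-destination pairs, cutting each pair separately multiplies the ratio by $K$. That version contains directed multicut \cite{ChK}, and we do not know how to remove the factor.

\appendix
\section{Proofs from Section \ref{sec:lp}}

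\begin{proof}[Proof of Lemma \ref{lem:cert}]
Let $X$ be an EV cut. Let $S$ consist of the states $(v,b)$ such that a vehicle leaving $s$ at level $L$ and avoiding $X$ can arrive at $v$ with level at least $b$. Then $(s,L)\in S$ and $(t,0)\notin S$, and lowering the level does not leave $S$. The transfer functions are nondecreasing, so no arc of an edge outside $X$ leaves $S$. Hence $S$ is closed and violates only edges of $X$.

Conversely, let $S$ be as in the statement, and suppose that some feasible route avoids $X$. By induction, every state that it visits lies in $S$. Its last state $(t,b)$ satisfies $(t,b)\preceq(t,0)$, so $(t,0)\in S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:score}]
The two expressions in \eqref{eq:score} agree because the indicator of $U_y\ne U_z$ equals $U_y+U_z-2U_yU_z$. The first expression gives
\[
\sigma_z(y')-\sigma_z(y)=2\,\E[U_z(U_{y'}-U_y)].
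\]
If $y\preceq y'$, then $0\le U_z(U_{y'}-U_y)\le U_{y'}-U_y$, which proves (a). If $(y,y')$ is an arc of $e$, then $\Pr[U_y>U_{y'}]\le x_e$ by \eqref{eq:constraints}. Both $U_y-U_{y'}$ and $U_z(U_y-U_{y'})$ are at most the indicator of this event, which proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:amp}]
Given a set of at most $k$ variables, add $U_z$ to it and draw $T$ independent samples from the resulting joint distribution. Index the samples by a superscript $i$. For the variables in the set, define
\[
\tilde U_y=\mathbf 1\Big[\frac1T\sum_{i=1}^TU_z^i(2U_y^i-1)\ge\theta\Big],\qquad \tilde W_e=\max_{1\le i\le T}W_e^i .
\]
The formula for each variable does not depend on the rest of the set, so these distributions agree on common variables.

If $U_y^i\le U_{y'}^i$ for all $i$, then $\tilde U_y\le\tilde U_{y'}$. The hypothesis holds when $y\preceq y'$. It also holds when $(y,y')$ is an arc of $e$ and $\tilde W_e=0$. Thus the constraints \eqref{eq:constraints} are satisfied. A union bound gives $\tilde x_e\le Tx_e$.

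Finally, the terms of the average are independent, lie in $[-1,1]$, and have mean $\sigma_z(y)$. By Hoeffding's inequality, the average deviates from its mean by at least $h$ in a given direction with probability at most $\exp(-Th^2/2)$.
\end{proof}

\section{Proofs from Section \ref{sec:cut}}

\begin{proof}[Proof of Lemma \ref{lem:cond}]
Call a center $z$ of the current distribution \emph{heavy} if $\vol(B(z))\ge M^{j-1}$. A \emph{trial} starts from the given distribution. While there is a heavy center and fewer than $q$ steps have been made, it picks a heavy center $z$, samples $U_z$ from its current marginal, and conditions on the result. The final degree is at least $k_j-q=k_{j-1}+1$. The trial \emph{succeeds} if (a) and (b) hold at its end. We show that this has probability at least $\frac12$.

\emph{The potential.} Let $e\in F$ have an arc inside $R$. By \eqref{eq:chain}, the tails of its arcs inside $R$ can be listed as $y_1\preceq\dots\preceq y_r$, with $r\le L+1<N$. The current marginals satisfy $\alpha(y_1)\le\dots\le\alpha(y_r)$. They therefore define a random index $J_e\in\{1,\dots,r+1\}$ with $\Pr[J_e\le i]=\alpha(y_i)$. Let $\Phi$ be the sum of the entropies $H(J_e)$ over these edges. Each term is at most $\lambda$, so $0\le\Phi\le\lambda M^j$.

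Consider a step that conditions on $U_z$. Give $(U_z,J_e)$ the joint distribution in which
\[
\Pr[J_e\le i\mid U_z=a]=\Pr[U_{y_i}=1\mid U_z=a]\qquad(a=0,1).
\]
The marginal of $J_e$ is its distribution before the step, and its conditional distributions are the two possible distributions after the step. So the expected decrease of $H(J_e)$ is the mutual information $I(U_z;J_e)\ge0$.

Suppose that $e$ has an arc inside $B(z)$. Then some tail $y_i$ has $\Delta(y_i,z)\le\frac1{20}$. The indicator of $J_e\le i$ differs from $U_z$ with probability $\Delta(y_i,z)$. Writing $H_2$ for the binary entropy function, Fano's inequality gives $H(U_z\mid J_e)\le H_2(\frac1{20})<0.3$. Since $z$ is a center, $H(U_z)\ge H_2(\frac14)>0.8$. Hence $I(U_z;J_e)\ge\frac12$.

A heavy center has at least $M^{j-1}$ such edges, so each step lowers $\Phi$ by at least $M^{j-1}/2$ in expectation. The expected number of steps is therefore at most $2\lambda M=q/4$. Property (a) can fail only if the trial makes $q$ steps, which has probability at most $\frac14$ by Markov's inequality.

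\emph{The marginals.} Each $\alpha(y)$ and each $x_e$ is a martingale during a trial, and the trial has bounded length. Their final values thus have expectations $\alpha^0(y)$ and $x^0_e$. If $\alpha^0(y)\le\delta$, then Markov's inequality shows that the final $\alpha(y)$ exceeds $\frac14$ with probability at most $4\delta$. The same argument applies to $1-\alpha(y)$ when $\alpha^0(y)\ge1-\delta$. Property (b) therefore fails with probability at most $4\delta N=\frac14$.

We repeat independent trials until one succeeds, which takes at most two trials in expectation. The output is a trial conditioned on an event of probability at least $\frac12$. Since $x_e\ge0$, this gives $\E[x_e]\le2x^0_e$.
\end{proof}

The proof of Lemma~\ref{lem:glue} needs a truncated form of the standard property of random shifts \cite{MPX}.

\begin{lemma}\label{lem:shift}
Let $(a_z)_{z\in Z}$ be fixed real numbers, where $|Z|\le2^\lambda$. The expected number of $z\in Z$ with $a_z+\gamma_z\ge\max_{z'}(a_{z'}+\gamma_{z'})-1$ is at most $6$.
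\end{lemma}

\begin{proof}
We may assume $|Z|\ge2$. Fix $z$ and all shifts other than $\gamma_z$. Let $i$ be the least integer with $a_z+i>\max_{z'\ne z}(a_{z'}+\gamma_{z'})$. Then $z$ is the unique maximizer exactly when $\gamma_z\ge i$, and $z$ is counted only when $\gamma_z\ge i-2$. If $i\le\lambda$, then $\Pr[\gamma_z\ge i-2]\le4\Pr[\gamma_z\ge i]$. If $i>\lambda$, then $\Pr[\gamma_z\ge i-2]\le2^{1-\lambda}$. In both cases,
\[
\Pr[z\text{ is counted}]\le4\Pr[z\text{ is the unique maximizer}]+2^{1-\lambda}.
\]
Summing over $z$ gives at most $4+2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
We first show that outside $A$, a state with a high score belongs to the ball:
\begin{equation}\label{eq:inball}
y\in R\setminus A\ \text{ and }\ g_z(y)>\half-3h\quad\Longrightarrow\quad y\in B(z).
\end{equation}
Indeed, \eqref{eq:score} gives $\Delta(y,z)=\alpha(y)+8h\gamma_z-g_z(y)<(8\lambda+5)h\le13\lambda h=\frac1{20}$. Also, by \eqref{eq:score} and \eqref{eq:sandwich},
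\begin{equation}\label{eq:lower}
y\in S_z\quad\Longrightarrow\quad\alpha(y)\ge\sigma_z(y)>\half-(8\lambda+1)h>\tfrac14 .
\end{equation}

\emph{Part (a).} Every $y$ with $\alpha(y)\ge\frac34$ lies in $A$. By \eqref{eq:lower} and the definition of $A$, no $y$ with $\alpha(y)\le\frac14$ lies in $S$.

Now let $y\in S$ and $y\preceq y'\in R$. If $y'\in A$, there is nothing to prove. Otherwise $y\notin A$, because $\alpha(y)\le\alpha(y')$, so $y\in S_z$ for some $z$. Lemma~\ref{lem:score}(a) and \eqref{eq:sandwich} give $g_z(y')\ge g_z(y)>\half-h$. By \eqref{eq:inball}, $y'\in B(z)$. Since $S_z$ is closed in $B(z)$, we have $y'\in S_z$. Thus $S$ is closed in $R$.

\emph{Part (b): the set $Z_e$.} Split the interval
\[
I=\big(\half-(8\lambda+1)h,\ \half+2h\big)
\]
into $8\lambda+3$ subintervals of length $h$. Consider the tails of the arcs of $e$ inside $R$. For each subinterval that contains the $\alpha$-value of such a tail, fix one such tail as its \emph{representative}. This choice does not depend on the shifts. Let $Z_e$ consist of the centers $z$ for which
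\[
g_z(y_0)\ge\max_{z'\in Z}g_{z'}(y_0)-8h\qquad\text{for some representative }y_0 .
\]
Lemma~\ref{lem:shift} with $a_z=\sigma_z(y_0)/(8h)$ gives $\E|Z_e|\le6(8\lambda+3)\le66\lambda$.

\emph{Part (b): a violated arc.} Let $(y,y')$ be an arc of $e$ with $y\in S$ and $y'\in R\setminus S$. In particular, $y'\notin A$. We claim that
\begin{equation}\label{eq:head}
g_{z'}(y')<\half+h\qquad\text{for every }z'\in Z.
\end{equation}
Otherwise \eqref{eq:inball} would give $y'\in B(z')$, and \eqref{eq:sandwich} would give $y'\in S_{z'}\subseteq S$.

Next, $y\notin A$. If $y$ were in $A$, then Lemma~\ref{lem:score}(b) and $x_e<h$ would give $\half+h<\alpha(y')<\half+2h$. Then $y'$ would be a center with $g_{y'}(y')\ge\alpha(y')>\half+h$, contradicting \eqref{eq:head}.

Hence $y\in S_z$ for some center $z$, and $g_z(y)>\half-h$. By Lemma~\ref{lem:score}(b), $g_z(y')>\half-3h$, so $y'\in B(z)$ by \eqref{eq:inball}. As $y'\notin S_z$, the set $S_z$ violates $e$ in $B(z)$.

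It remains to show that $z\in Z_e$. By \eqref{eq:lower} and $y\notin A$, we have $\alpha(y)\in I$. Let $y_0$ be the representative of the subinterval containing $\alpha(y)$. By \eqref{eq:chain}, the states $y$ and $y_0$ are comparable. Lemma~\ref{lem:score}(a) then gives $|g_{z'}(y_0)-g_{z'}(y)|\le2h$ for every center $z'$. In particular, $g_z(y_0)>\half-3h$. On the other hand, Lemma~\ref{lem:score}(b) and \eqref{eq:head} give
\[
g_{z'}(y_0)\le g_{z'}(y)+2h\le g_{z'}(y')+4h<\half+5h\qquad\text{for every }z'\in Z.
\]
So $g_z(y_0)$ is within $8h$ of the maximum, and $z\in Z_e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:round}]
We use induction on $j$. For $j=0$ the procedure returns $\{y\in R:\alpha^0(y)\ge\half\}$. This set is closed and satisfies (a). It violates no edge, because $\vol(R)=0$.

Let $j\ge1$, and fix the distribution produced by Lemma~\ref{lem:cond}, with marginals $\alpha$ and $x$. For each center $z$, the procedure takes the amplification at $(z,\half-8h\gamma_z)$ and restricts it to $B(z)$. This distribution has degree $k_{j-1}$, and $\vol(B(z))<M^{j-1}$, so the induction hypothesis applies to it.

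Since $\exp(-Th^2/2)\le\delta$, Lemma~\ref{lem:amp} gives $\tilde\alpha(y)\ge1-\delta$ when $g_z(y)\ge\half+h$, and $\tilde\alpha(y)\le\delta$ when $g_z(y)\le\half-h$. The recursive output $S_z$ is therefore closed in $B(z)$ and always satisfies \eqref{eq:sandwich}. Lemma~\ref{lem:glue}(a) shows that $S$ is closed in $R$. Together with Lemma~\ref{lem:cond}(b), it also proves (a).

For (b), first suppose that $x_e<h$. For every value of the shifts, $S_z$ violates $e$ in $B(z)$ with conditional probability at most $\kappa^{j-1}Tx_e$. The set $Z_e$ is determined by the shifts, so Lemma~\ref{lem:glue}(b) gives
\[
\Pr[S\text{ violates }e]\le\E|Z_e|\cdot\kappa^{j-1}Tx_e\le66\lambda T\kappa^{j-1}x_e .
\]
If $x_e\ge h$, the last expression is at least $66T/260\ge1$, so it is again an upper bound. Averaging over the output of Lemma~\ref{lem:cond} gives $132\lambda T\kappa^{j-1}x^0_e=\kappa^jx^0_e$.
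\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $j=1+\lfloor\log m/\log M\rfloor$ and $k=k_j=O(M\log^2N)$. Then $\vol(Y)\le m<M^j$. Compute an optimal basic solution of \eqref{lp}, run $\Round_j$ on $Y$, and return the set $X$ of violated edges. By Proposition~\ref{prop:round}(a), the rounded set contains $(s,L)$ and omits $(t,0)$, so $X$ is an EV cut by Lemma~\ref{lem:cert}. By Proposition~\ref{prop:round}(b), its expected cost is at most $\kappa^j\,\OPT$, and $\kappa\le C\log^4N$ for an absolute constant $C$.

For the running time, note that there are at most $N$ variables, so a local distribution is a table of $N^{O(k)}$ entries. Each entry of an amplification depends only on the joint distribution of at most $k$ integer sums in $[-T,T]$. Dynamic programming over the $T$ samples computes it with $N^{O(k)}$ arithmetic operations.

Store each table as integers over a common denominator. These integers initially have $N^{O(k)}$ bits. Conditioning does not lengthen them, and amplification multiplies their length by at most $T$. Since $T^j=N^{O(k)}$, they always have $N^{O(k)}$ bits. Each call makes at most $N$ recursive calls, and the depth is $j\le k$. The total expected time is $N^{O(k)}$.

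For the first special case, put $P=C\log^4N$. If $m<P^{2/\varepsilon}$, enumerate all subsets of $F$. Otherwise take $M=\lceil P^{2/\varepsilon}\rceil$, for which the ratio is at most $P\,m^{\varepsilon/2}\le m^\varepsilon$. Both alternatives take time $2^{(\log N)^{O(1/\varepsilon)}}$. For the second special case, take $M=\max\{2,\lceil m^\varepsilon\rceil\}$, so that $\log m/\log M\le1/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
(a) Renumber the times that occur as $1,\dots,\tau$, and put $L=\tau+1$. Level $L-\theta$ will mean that a path is ready to continue at time $\theta$. Split each vertex other than $s$ and $t$ into an entry node and an exit node. Join these by a closable edge that has the cost of the vertex and the identity as its transfer function.

An edge available at time $\theta$ becomes a permanent edge from the exit of its tail to the entry of its head, with one such edge in each direction if the graph is undirected. For $b\ge L-\theta$, its transfer function equals $L-\theta$, or $L-\theta-1$ in the strict model. For smaller $b$ it equals $-\infty$. Feasible routes are exactly the temporal $s$-$t$ walks, and each such walk contains a temporal path. Thus EV cuts correspond to separators, $m\le n$, and $N$ is polynomial in the input size.

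(b) Put $L=nw$. Make every arc closable, and use its weight as $d_e$ in \eqref{eq:road}. Add new nodes $s$ and $t$, with permanent roads of consumption $L$ from $s$ to every vertex and from every vertex to $t$. A feasible route exists exactly when a vehicle that starts empty at some vertex can fill its battery.

If no negative cycle remains, every walk has weight at least $-(n-1)w$, so the level never reaches $L$. If a negative cycle remains, start on it just after a prefix of maximum weight. From that vertex, all partial sums along the cycle are nonpositive. The vehicle can therefore repeat the cycle, gaining at least one unit each time, until its battery is full. Hence the EV cuts are exactly the sets of arcs that meet all negative cycles.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
Put $u=\eta L/|V|$. Replace each consumption $d_e$ by $d'_e=\lceil d_e/u\rceil$, and replace $L$ by $L'=\lfloor L/u\rfloor\le|V|/\eta$. A route is feasible when each \emph{leg}, the part between consecutive full charges or from the last one to $t$, is within the battery size.

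A leg with $d'$-length at most $L'$ has $d$-length at most $L$. So every EV cut of the original network is an EV cut of the rounded one, and the rounded optimum is at most $\OPT$.

Conversely, consider a leg of $d$-length at most $(1-\eta)L$, which we may take to be a simple path. Its $d'$-length is at most $(1-\eta)L/u+|V|-1=L/u-1\le L'$. So every EV cut of the rounded network is an EV cut for battery size $(1-\eta)L$. Now apply Theorem~\ref{thm:main} to the rounded network.
\end{proof}

\subsection{The rounding algorithm}\label{app:alg}

\begin{algorithm}[ht]
\caption{$\Round_j(R,\mu)$, for $\vol(R)<M^j$ and a local distribution $\mu$ of degree $k_j$ on $R$.}\label{alg:round}
\If{$j=0$}{\Return $\{y\in R:\alpha(y)\ge\half\}$\;}
Replace $\mu$ by the output of Lemma~\ref{lem:cond}, and compute $\alpha$, $Z$ and the balls from it\;
\For{each center $z\in Z$}{
Draw the shift $\gamma_z$\;
Let $\mu_z$ be the amplification of $\mu$ at $(z,\half-8h\gamma_z)$, restricted to $B(z)$\;
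$S_z\leftarrow\Round_{j-1}(B(z),\mu_z)$\;
}
\Return $\{y\in R:\alpha(y)\ge\half+2h\}\cup\bigcup_{z\in Z}S_z$\;
\end{algorithm}

\end{document}
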